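\documentclass[twoside,10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\def\oM{\overline{M}}
\def\bP{\mathbb P}
\def\bZ{\mathbb Z}
\def\cA{\mathcal A}
\def\cR{\mathcal R}
\def\Sym{\operatorname{Sym}}
\def\Aut{\operatorname{Aut}}
\def\Alt{\operatorname{Alt}}
\def\Ker{\operatorname{Ker}}
\def\res{\operatorname{res}}

\newtheoremstyle{mystyle}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{mystyle}
\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newtheoremstyle{myreview}{}{}{}{}{\scshape}{.}{ }{}
\theoremstyle{myreview}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}

\numberwithin{equation}{section}

\begin{document}

\title{Segre varieties that cut out $\oM_{0,n}$}
\author{Claude}
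\date{Autonomous unpublished manuscript}

\begin{abstract}
Keel and Tevelev attach to each ordering of the marked points a Segre variety
$\bP^1\times\dots\times\bP^{n-3}$ containing the log canonical image of
$\oM_{0,n}$, and prove that all these Segre ideals together generate the ideal
of $\oM_{0,n}$. We determine exactly which sets of orderings suffice. The answer
is a condition on partitions of the markings into five blocks, and it is the same
ideal-theoretically and set-theoretically. The least number of Segre varieties
needed is $\lceil n/4\rceil$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Fix an algebraically closed field $k$ of characteristic zero and a set $S$ of
$n\ge4$ labels. Write $\oM_S$ for the moduli space of stable rational curves
marked by~$S$, $\kappa$ for its log canonical bundle, and
$V_S:=H^0(\oM_S,\kappa)$. For a finite set $T$ let $W_T\subset k^T$ be the
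hyperplane of vectors with sum zero. By the main theorem of Keel and Tevelev
\cite[1.1]{KT}, $\kappa$ is very ample, and every ordering $<$ of $S$, with initial
segments $S_3\subset\dots\subset S_n$, gives a factorization
$V_S=W_{S_3}\otimes\dots\otimes W_{S_{n-1}}$ whose Segre variety
$$
\Sigma_<\cong\bP^1\times\dots\times\bP^{n-3}\subset\bP(V_S^*)
$$
contains $\oM_S$. Moreover the homogeneous ideal of $\oM_S$ is the sum of the
ideals of all the $\Sigma_<$. The order of the first four labels is immaterial,
so this is a sum of $n!/24$ terms. We decide which of the terms are needed.

An ordering of $S$ orders the blocks of any partition of $S$ by their least
elements, so we can speak of the last block. Call a nonempty set $\Omega$ of
orderings {\em admissible} if no partition of $S$ into five nonempty blocks has the
same last block for all members of $\Omega$.

\begin{Theorem}\label{main}
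For a nonempty set $\Omega$ of orderings of $S$ the following are equivalent.
\begin{enumerate}
\item The homogeneous ideal of $\oM_S\subset\bP(V_S^*)$ is the sum of the ideals
of the $\Sigma_<$, with $<$ in $\Omega$.
\item $\oM_S$ is the set-theoretic intersection of the $\Sigma_<$, with $<$ in
$\Omega$.
\item $\Omega$ is admissible.
\end{enumerate}
If these conditions fail, the intersection contains a Segre threefold
$\bP^1\times\bP^2$ which does not lie in $\oM_S$.
\end{Theorem}

The criterion leads to an exact count.

\begin{Theorem}\label{count}
If every label is among the first four in some member of $\Omega$, then $\Omega$
is admissible. Hence $\oM_{0,n}$ is the ideal-theoretic intersection of
$\lceil n/4\rceil$ of the varieties $\Sigma_<$. It is not the intersection of
fewer of them, even as a set.
\end{Theorem}

\begin{Remark}
For example, the ideal of $\oM_{0,8}\subset\bP^{719}$ is the sum of two Segre
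ideals, given by any ordering and its reverse, whereas \cite[1.1]{KT} uses $1680$.
The covering condition of Theorem~\ref{count} is not necessary: the orderings
$123465$, $123564$, $124563$ form an admissible set, although $6$ is fifth in each.
\end{Remark}

In \cite[1.5]{KT} the points of $\oM_{0,n}$ are described as the totally
decomposable tensors that stay decomposable under the whole symmetric group.
Since $\Aut(S)$ permutes the $\Sigma_<$ as it permutes orderings,
Theorem~\ref{count} shows that a few rotations are enough.

\begin{Corollary}
Let $S=\{1,\dots,n\}$, let $\Sigma$ be the Segre variety of the standard ordering,
and let $\theta$ be the cycle $(1\,2\,\dots\,n)$. Then, ideal-theoretically,
$$
\oM_{0,n}=\bigcap_{0\le i<n/4}\theta^{4i}(\Sigma).
$$
Likewise $\oM_{0,n}=\bigcap_{g\in G}g(\Sigma)$ for every transitive subgroup
$G\subset\Aut(S)$.
\end{Corollary}

The work on these equations since \cite{KT} has mostly kept one Segre variety
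fixed. Monin and Rana \cite{MR} wrote down cubics in its Cox ring that vanish on
$\oM_{0,n}$, and Gillespie, Griffin and Levinson \cite{GGL} proved that they
define $\oM_{0,n}$ as a scheme. Hollering and Pavlov \cite{HP} describe the log
canonical ideal, up to saturation, in Parke--Taylor coordinates, and Gibney and
Maclagan \cite{GM} give equations in a toric variety. We know of no earlier
result on how many Segre varieties are needed for general $n$. Our proof depends
on \cite[1.2]{KT}, which says in particular that $\oM_S$ is projectively normal
and that its ideal is generated by quadrics. The cubics of \cite{MR} appear in
its last step.

Here is the plan. Section~\ref{prelim} turns Theorem~\ref{main} into a question
about a group generated by involutions of $V_S\otimes V_S$.
Section~\ref{partitions} shows that admissibility is necessary and does the count.
Sufficiency is proved by induction on~$n$. The difficulty is that the last label
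of one ordering sits at arbitrary places in the others. We overcome it by
decomposing $V_S\otimes V_S$ along the boundary strata (Section~\ref{boundary})
and showing that, on the piece which vanishes on the boundary, this label can be
moved to the end of every ordering (Sections~\ref{divisibility}
and~\ref{delaying}). Section~\ref{quadrics} completes the proof.

\section{Preliminary Results}\label{prelim}

From now on we allow $|S|=3$. We abbreviate $F\cup\{s\}$ to $Fs$. Exterior powers
are regarded as spaces of alternating tensors, with
$\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$.

We recall what we need from \cite[2.3, 2.5, 3.4]{KT}. Let $S=Ts$ with $|T|\ge3$,
and let $\pi:\oM_S\to\oM_T$ be the forgetful map. Then
$\kappa=\pi^*\kappa\otimes\psi_s$, and residues along the tautological sections give
\begin{equation}\label{residues}
H^0(\oM_S,\pi^*\mathcal E\otimes\psi_s)=H^0(\oM_T,\mathcal E)\otimes W_T
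\end{equation}
for every vector bundle $\mathcal E$. We write $\alpha_s$ for the section of
$\psi_s$ given by $\alpha\in W_T$. Let $\omega(ab)\in W_T$ have entry $1$ at $a$,
$-1$ at $b$ and $0$ elsewhere, and let $\omega_s(ab)$ be the corresponding section.
Its divisor is the sum of the boundary divisors $\delta_B$ with $a,b\in B$ and
$s\notin B$.

Writing top forms as $f(z)\prod dz_i/\operatorname{vol}PGL_2$ makes $V_S$ a space
of rational functions of the positions $z_i$ of the marked points. Then
$\alpha_s=\sum_a\alpha(a)/(z_s-z_a)$, and $V_S=V_T\otimes W_T$ is given by
multiplication of functions. Direct computation gives the following form of
Arnold's relation \cite{Ar}, for distinct $a,b,s,t$:
\begin{equation}\label{arnold}
\omega_s(ab)\,\omega_t(sb)=\omega_t(ab)\,\omega_s(at).
\end{equation}

For $F\subset S$ let $\kappa_F$ be the pullback of $\kappa$ from $\oM_F$, taken to
be trivial if $|F|\le3$. Put $V_F:=H^0(\kappa_F)$ and
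$L^S_F:=H^0(\oM_S,\kappa\otimes\kappa_F^{-1})$. Iterating \eqref{residues} gives
$$
V_S=V_F\otimes L^S_F.
$$
If $|F|\ge3$ and $S\setminus F$ is ordered in any way, then $L^S_F$ is the tensor
product over $j\in S\setminus F$ of the spaces $\{\alpha_j:\alpha\in W_{F(j)}\}$,
where $F(j)$ consists of $F$ and the predecessors of $j$. In particular
$L^T_F\subset L^S_{Fs}$ for $F\subset T$, $|F|\ge3$. This inclusion is pullback by
$\pi$ followed by a map of line bundles, the product of the natural maps
$\pi^*\psi_j\to\psi_j$.

\begin{Definition}
Put $E_S:=V_S\otimes V_S$ and $\cR_S:=H^0(\oM_S,\kappa^{\otimes2})$. Let $I_S$ be
the kernel of the multiplication map $\mu:E_S\to\cR_S$, which is onto by
\cite[1.2]{KT}. For $F\subset S$ define an involution $\tau_F$ of $E_S$ by
$$
\tau_F(gl\otimes g'l')=g'l\otimes gl',\qquad g,g'\in V_F,\quad l,l'\in L^S_F.
$$
Let $H_\Omega$ be the group generated by the $\tau_F$, where $F$ runs over the
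initial segments (including $S$) of the members of $\Omega$. For a representation
$M$ of a group $H$ put $[H,M]:=\sum_{h\in H}(1-h)M$. It is enough to sum over
generators of $H$.
\end{Definition}

We have $\mu\tau_F=\mu$, and $\tau_F=1$ if $|F|\le3$. If $F\subset G$, then $\tau_F$
commutes with $\tau_G$ and acts on $E_S=E_G\otimes(L^S_G)^{\otimes2}$ through $E_G$.
We regroup tensor factors in this way without comment. Thus for $S=Ts$ we have
$E_S=E_T\otimes W_T\otimes W_T$, and
$$
\sigma_s:=\tau_S\tau_T
$$
exchanges the last two factors. The image of $1-\tau_F$ is spanned by the Segre
quadrics for $F$ in the sense of \cite[\S8]{KT}.

\begin{Lemma}\label{segre}
The image of $[H_\Omega,E_S]$ in $\Sym^2V_S$ is the degree two part of the sum of
the ideals of the $\Sigma_<$, with $<$ in $\Omega$.
\end{Lemma}

\begin{proof}
We may assume that $\Omega$ has one element. Then $H_\Omega$ is generated by the
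exchanges of the individual pairs of factors in
$E_S=\bigotimes_iW_{S_i}^{\otimes2}$. So
$E_S/[H_\Omega,E_S]=\bigotimes_i\Sym^2W_{S_i}$, which is the degree two part of the
coordinate ring of $\Sigma_<$.
\end{proof}

\begin{Notation}
A {\em tree} on $S$ is the dual graph $\Gamma$ of a stable $S$-pointed rational
curve. Its {\em legs} are the markings and its {\em edges} are the nodes. We
identify an edge with the corresponding boundary divisor, and $\Gamma$ with its
set of edges. The {\em star} is the tree without edges. A {\em clade} is the set $B$
of labels on one side of an edge or leg, and a vertex {\em lies in} $B$ if it is on
that side. Removing a vertex $v$ divides $S$ into clades, the {\em branches} at~$v$.
For $F\subset S$ let $F_v$ be the set of branches at $v$ that meet $F$. An ordering
of $S$ induces one of $S_v$, by least elements.

On the closed stratum $\delta_\Gamma=\prod_v\oM_{S_v}$ the bundle $\kappa$ restricts
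to $\boxtimes_v\kappa$, by adjunction. This gives a map
$V_S\to V_\Gamma:=\bigotimes_vV_{S_v}$. Its tensor square, in which all choices of
sign cancel, is denoted
$$
r_\Gamma:E_S\to E_\Gamma:=\bigotimes_vE_{S_v}.
$$
For a boundary divisor $\delta_A$ we write $r_A$, so that $r_A=r_{S\setminus A}$.
If $A$ or $S\setminus A$ has fewer than two elements we set $\delta_A:=\oM_S$ and
$r_A:=1$. For $B\subset T$ let $\rho_B:W_T\to k^B$ be the coordinate projection.
Its kernel is $W_{T\setminus B}$.
\end{Notation}

In terms of functions, one restricts an element of $V_S$ to a divisor $\delta_A$ by
substituting $z_*+\epsilon z_i$ for $z_i$, $i\notin A$, and taking the coefficient
of $\epsilon^{1-|S\setminus A|}$.

\begin{Lemma}\label{restriction}
Let $\Gamma$ be a tree on $S$ and let $A,F\subset S$.
\begin{enumerate}
\item $r_\Gamma\tau_F=(\bigotimes_v\tau_{F_v})r_\Gamma$. If $G=Fj$ and $v$ is a vertex
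with $F_v\ne G_v$ and $|G_v|\ge3$, then $\tau_F\tau_G$ acts on $E_\Gamma$ through the
factor $E_{S_v}$ alone.
\item On $E_F\otimes(L^S_F)^{\otimes2}$ we have
$r_A=r_{A\cap F}\otimes\res_A^{\otimes2}$, where $\res_A$ is restriction of sections
to $\delta_A$.
\item Let $S=Ts$, $|T|\ge3$. Let $v$ be the vertex carrying $s$, and $\Gamma'$ the tree
on $T$ obtained by forgetting $s$. Then $V_\Gamma=V_{\Gamma'}\otimes W_{T_v}$, and
$V_S\to V_\Gamma$ is the tensor product of $V_T\to V_{\Gamma'}$ with the map
$W_T\to W_{T_v}$ that adds the coordinates in each branch. In particular
$V_S\to V_\Gamma$ is onto, and
\begin{equation}\label{rBs}
r_{Bs}=r_B\otimes\rho_B\otimes\rho_B\qquad(\emptyset\ne B\subsetneq T).
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $|F|\ge3$. On $\delta_\Gamma$ the forgetful map to $\oM_F$ is the product of the
maps $\oM_{S_v}\to\oM_{F_v}$ (the target being a point if $|F_v|\le3$), followed by
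the inclusion of a stratum. So $V_F$ restricts into $\bigotimes V_{F_v}$ and $L^S_F$
restricts into $\bigotimes L^{S_v}_{F_v}$. This gives (2) and the formula in (1), both
of which are trivial if $|F|<3$.

For the rest of (1), let $w\ne v$. If $w$ lies in the branch at $v$ containing $j$,
then $|G_w|\le2$. Otherwise the branch at $w$ in which $v$ lies contains $j$ and meets
$F$, so $F_w=G_w$. In both cases $\tau_{F_w}=\tau_{G_w}$.

For (3) take $F=T$, and note that the form with residues $\alpha$ restricts on the
component $v$ of the curve to the form whose residue at each special point is the
sum of $\alpha$ over the corresponding branch.
\end{proof}

Every boundary divisor of $\oM_{Ts}$ is $\delta_{Bs}$ for a unique $B\subset T$ with
$1\le|B|\le|T|-2$. For $c\in E_T$, formula \eqref{rBs} gives a test that we use often:
\begin{equation}\label{test}
r_{Bs}\bigl(c\otimes\omega_s(ab)\otimes\omega_s(dd')\bigr)\ne0
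\ \Longleftrightarrow\
\begin{array}{l}
r_Bc\ne0,\text{ and $B$ meets}\\
\text{both $\{a,b\}$ and $\{d,d'\}$.}
\end{array}
\end{equation}

\section{Partitions}\label{partitions}

\begin{Proposition}\label{necessary}
If a nonempty $\Omega$ is not admissible, then the intersection of the $\Sigma_<$,
with $<$ in $\Omega$, contains a Segre threefold which does not lie in $\oM_S$.
\end{Proposition}

\begin{proof}
Take a partition into five blocks whose last block is the same throughout $\Omega$.
Choose a tree $\Gamma$ with a vertex $v$ whose branches are these blocks, and with
all other vertices trivalent. By Lemma~\ref{restriction}(3),
$\bP^5=\bP(V_{S_v}^*)$ is a linear subspace of $\bP(V_S^*)$.

By Lemma~\ref{segre}, a point $[\xi]$ lies on $\Sigma_<$ if and only if
$\xi\otimes\xi$ is invariant under $\tau_F$ for all initial segments $F$. So by
Lemma~\ref{restriction}(1), the set $\Sigma_<\cap\bP^5$ is the Segre threefold of the
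induced ordering of $S_v$. This threefold depends only on the last block, so it is
the same for all members of $\Omega$. On the other hand, intersecting over all
orderings of $S$ and using \cite[1.1]{KT} shows that $\oM_S\cap\bP^5$ is the surface
$\oM_{S_v}$.
\end{proof}

\begin{Lemma}\label{inherit}
An admissible set of orderings of $S$ induces an admissible set of orderings on
every subset of $S$, and on the set of blocks of every partition of $S$.
\end{Lemma}

\begin{proof}
Suppose that a partition of a subset into five blocks has a common last block. Adding
the missing labels to one of the other four blocks gives a partition of $S$ with the
same property. Next, a partition of a set of blocks is also a partition of $S$, and
the two notions of last block agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}, given Theorem~\ref{main}]
The last of five blocks contains none of the first four labels of the ordering. This
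gives the first assertion, and $S$ can be covered by $\lceil n/4\rceil$ sets of size
four.

Now let $\Omega$ consist of $m$ orderings, where $4m<n$. Let each ordering in turn
choose its first four labels among those not yet chosen, and place one of them in
each of four sets $B_1,\dots,B_4$. The set $B_5$ of labels never chosen is not empty.
In each ordering, the four labels it chose precede all of $B_5$. So $B_5$ is always the
last block, and $\Omega$ is not admissible.
\end{proof}

\section{The boundary decomposition}\label{boundary}

The {\em support} of $e\in E_S$ is the set of boundary divisors $\delta_A$ with
$r_Ae\ne0$. For a set $\cA$ of boundary divisors, let $E_S[\cA]$ be the space of
elements with support in~$\cA$. It is stable under every $\tau_F$. Elements of
$E_S^\circ:=E_S[\emptyset]$ are called {\em interior}. Put
$E_\Gamma^\circ:=\bigotimes_vE_{S_v}^\circ$. This is the space of elements of
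$E_\Gamma$ that restrict to zero on all smaller strata.

The next statement is an analogue for $V_S\otimes V_S$ of the decomposition of
$H^\bullet(M_{0,n})$ by planar trees due to Alm--Petersen \cite{AP} and
Dupont--Vallette \cite{DV}.

\begin{Proposition}\label{decomposition}
\leavevmode
\begin{enumerate}
\item For every tree $\Gamma$ the map $r_\Gamma:E_S[\Gamma]\to E_\Gamma^\circ$ is onto.
\item Choose subspaces $C_\Gamma\subset E_S[\Gamma]$ mapping isomorphically onto
$E_\Gamma^\circ$. Then $E_S[\cA]=\bigoplus_{\Gamma\subset\cA}C_\Gamma$ for every $\cA$.
\item Every $\bar e\in E_\Gamma$ equals $r_\Gamma e$ for some $e$ supported on the
edges of $\Gamma$ and on the divisors $\delta_A$ for which $\bar e$ has nonzero
restriction to $\delta_\Gamma\cap\delta_A$.
\end{enumerate}
\end{Proposition}

We prove this by induction on $|S|$, together with two lemmas. The lemmas for a set
$S$ use the Proposition only for smaller sets.

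Let $S=Ts$ with $|T|\ge3$. For $R\subset T$ with $|R|\ge2$ put
$$
D_R:=E_S^\circ\cap(E_T\otimes W_R\otimes W_T).
$$
Thus $D_T=E_S^\circ$, and we take this as the definition when $|T|=2$. For a tree
$\Gamma$ on $T$, let $N_\Gamma\subset W_T^{\otimes2}$ be the intersection of the
kernels of the maps $\rho_B^{\otimes2}$, where $B$ is a singleton or a side of an edge
of $\Gamma$. An {\em end} of $\Gamma$ is the set of legs at a vertex that meets exactly
one edge. A {\em chain} is a tree with exactly two ends. For distinct $a,b,d,d'$ let
$E_T[ab|dd']$ be the space of elements supported on the divisors that separate
$\{a,b\}$ from $\{d,d'\}$.

\begin{Lemma}\label{interior}
Let $S=Ts$ with $|T|\ge3$. Summing over trees on $T$, we have
$$
E_S^\circ=\bigoplus_\Gamma C_\Gamma\otimes N_\Gamma=\sum_\Gamma E_T[\Gamma]\otimes N_\Gamma.
$$
For the star, $N_\Gamma$ is spanned by $\wedge^2W_T$ and the symmetrizations of the
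tensors $\omega(ab)\otimes\omega(dd')$ with four distinct indices. For a chain with ends
$J,J'$ we have $N_\Gamma=(W_J\otimes W_{J'})\oplus(W_{J'}\otimes W_J)$. For all other
trees $N_\Gamma=0$. The space $D_R$ is spanned by the elements
\begin{align*}
&c\otimes\omega_s(ab)\otimes\omega_s(dd'),&&a,b\in R,\quad c\in E_T[ab|dd'],\\
&c\otimes\bigl(\omega_s(ab)\wedge\omega_s(ad)\bigr),&&a,b,d\in R,\quad c\in E_T^\circ,
\end{align*}
where in each case the indices are distinct.
\end{Lemma}

\begin{proof}
The decomposition follows from \eqref{rBs} and Proposition~\ref{decomposition}(2)
for~$T$.

For the star, fix $o\in T$ and put $w_a=\omega(ao)$. All alternating tensors lie in
$N_\Gamma$. The symmetric ones in $N_\Gamma$ are the quadrics $\sum q_{ab}w_aw_b$ without
square terms and with $\sum q_{ab}=0$. These are spanned by the
$w_aw_b-w_aw_d=\omega(ao)\omega(bd)$.

If $J$ is an end, the clade $T\setminus J$ forces
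$N_\Gamma\subset W_J\otimes W_T+W_T\otimes W_J$. The spaces $W_J$ for different ends are
independent. So $N_\Gamma=0$ if there are at least three ends, and for a chain
$N_\Gamma$ is contained in the stated space. Equality holds because every singleton and
every side of an edge misses one of the two ends.

It remains to find $N_\Gamma\cap(W_R\otimes W_T)$. For a chain it is
$(W_{J\cap R}\otimes W_{J'})\oplus(W_{J'\cap R}\otimes W_J)$. For the star and
$R=\{a,b\}$ it is $\omega(ab)\otimes W_{T\setminus R}$. For the star and $|R|\ge3$, the
tensors $\omega(ab)\otimes\omega(dd')$ with distinct $a,b,d'\in R$ and $d\notin R$ span
$W_R\otimes W_T$ modulo $W_R\otimes W_R$, and $N_\Gamma\cap(W_R\otimes W_R)$ is the space
attached to the star on~$R$.
\end{proof}

\begin{Lemma}\label{lifts}
Let $\Gamma$ be a tree on $S=Ts$, $|T|\ge3$, and let $v$ and $\Gamma'$ be as in
Lemma~\ref{restriction}(3). Let $R\subset T$ satisfy $|R_v|\ge2$. Then
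$D_{R_v}\otimes\bigotimes_{w\ne v}E_{S_w}^\circ$ is spanned by restrictions of elements
of $E_S[\Gamma]\cap(E_T\otimes W_R\otimes W_T)$.

If $R=\{a,b\}$, it is enough to use the elements
$c\otimes\omega_s(ab)\otimes\omega_s(dd')$ of the following kind.
\begin{enumerate}
\item If $v$ is not trivalent: $a,b,d,d'$ are in four different branches at $v$, and $c$
is supported on the edges of $\Gamma'$ and on divisors $\delta_B$, where $B$ is a union
of branches at $v$ that separates $\{a,b\}$ from $\{d,d'\}$.
\item If $v$ has just three branches $\{s\}$, $A\ni a$ and $A'\ni b$: $c\in E_T[\Gamma']$,
and $d\in A$, $d'\in A'$ are any fixed labels such that no clade properly contained in
$A$ contains $\{a,d\}$, and no clade properly contained in $A'$ contains $\{b,d'\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose $v$ is not trivalent. Take one of the elements spanning $D_{R_v}$ in
Lemma~\ref{interior} and tensor it with interior elements at the other vertices. The
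result has the form $\bar c\otimes\bar q$ with $\bar c\in E_{\Gamma'}$ and
$\bar q\in W_{T_v}^{\otimes2}$. Lift $\bar c$ to $c\in E_T$ by
Proposition~\ref{decomposition}(3). Lift $\bar q$ to $q$ by choosing a label in each
branch, from $R$ whenever possible. By Lemma~\ref{restriction}(3), $c\otimes q$
restricts to $\bar c\otimes\bar q$. If $\rho_B^{\otimes2}q\ne0$, then $B$ is not
contained in one branch, and for elements of the first type $B$ does not separate
$\{a,b\}$ from $\{d,d'\}$. So if $\delta_{Bs}$ is in the support of $c\otimes q$, then $B$
is that side of an edge of $\Gamma'$ in which $v$ lies. This means that
$\delta_{Bs}\in\Gamma$.

Suppose $v$ is trivalent. Choose $a\in A\cap R$ and $b\in A'\cap R$. Labels $d,d'$ as in
(2) exist: take $d=a$ if $A=\{a\}$, and otherwise take $d\in A$ so that $a,d$ are in
different branches at the vertex of $A$ adjacent to $v$; similarly for $d'$. Now
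$E_\Gamma^\circ=E_{\Gamma'}^\circ$, and the element in (2) restricts to $r_{\Gamma'}c$,
which is arbitrary. A clade $B$ of $\Gamma'$ is properly contained in $A$ or $A'$, or
else it contains $A$ or $A'$. In the first case $\delta_{Bs}$ is not in the support, by
\eqref{test}. In the second case $Bs$ is a clade of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{decomposition}]
The case $|S|=3$ is trivial. Otherwise (1) is Lemma~\ref{lifts} with $R=T$.

We have $r_\Gamma C_\Delta=0$ unless $\Gamma\subset\Delta$, so the sum of the $C_\Delta$
is direct. Given $\bar e\in E_\Gamma$, consider the set of trees $\Delta\supset\Gamma$ on
whose strata $\bar e$ has nonzero restriction. For a maximal such $\Delta$ the
restriction lies in $E_\Delta^\circ$. Subtracting from $\bar e$ the image of the matching
element of $C_\Delta$ removes $\Delta$ from the set and adds no new tree. Hence $\bar e$
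is the restriction of an element of $\bigoplus C_\Delta$, summed over this set. This
proves (3), and taking $\Gamma$ to be the star gives (2).
\end{proof}

\section{Divisibility}\label{divisibility}

A section of $\kappa^{\otimes2}$ that vanishes on the boundary is divisible by each
$\omega_s(ab)$. We need a version of this fact for interior elements of $E_S$.

Let $S=Ts$, where $T$ is ordered, and let $Q$ be a nonempty initial segment of~$T$. Let
$H_Q$ be the group generated by the elements
$$
\tau_{Gs}\tau_{Fs}\quad\text{and}\quad\tau_{Gs}\tau_G,
$$
where $Q\subset F\subset G$ are initial segments of $T$ with $|G|=|F|+1$.

\begin{Proposition}\label{divide}
Suppose either that $|Q|\ge2$ and $R=Q$, or that $|Q|=1$ and $R\subset T$ is any subset
with two elements. Then
$$
E_S^\circ=D_R+[H_Q,E_S^\circ].
$$
\end{Proposition}

\begin{proof}
Let $X$ denote the right hand side. We use induction on $|S|$. If $Q=T$ or $|S|=3$, then
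$R=T$ and there is nothing to prove. Otherwise let $t\notin Q$ be the last element of $T$,
and put $U=S\setminus\{t\}$. The group $H_Q$ contains $\sigma_s$ and $\sigma_t$. It also
contains the corresponding group $H_Q'$ for $U$, which acts on
$E_S=E_U\otimes W_U^{\otimes2}$ through $E_U$.

By Lemma~\ref{interior}, with $t$ in place of $s$, we must show that $e\otimes q\in X$
whenever $\Gamma$ is the star or a chain on $U$, $e\in E_U[\Gamma]$ and $q\in N_\Gamma$.
Since $\sigma_t\in H_Q$, we may transpose $q$ at will, and alternating $q$ cause no
trouble. This settles the case $|U|=3$, and in general we may assume that
$$
q=\omega_t(b'b)\otimes\omega_t(aa')
$$
with four distinct indices, the two pairs lying in opposite ends if $\Gamma$ is a chain.
Let $v$ be the vertex of $\Gamma$ carrying $s$. We use a second induction, on the number
of edges of $\Gamma$. Among trees with a given number of edges we treat first those in
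Cases 1 and 2 below, then the remaining chains with $s$ in an end, and then the rest.

The following reduction is used in every case.

\smallskip
$(*)$ {\em Let $R'\subset T\setminus\{t\}$ be such that $Q_v$ and $R'_v$ satisfy the
hypothesis of the Proposition for the set $U_v$. Then, for the given $q$, it is enough to
treat the elements $e$ provided by Lemma~\ref{lifts} for $R'$.}
\smallskip

Indeed, by Lemma~\ref{restriction}(1) each generator of $H_{Q_v}$, acting on the factor
$v$ of $E_\Gamma$, is induced by a generator of $H_Q'$: end $G$ at the least element of
the branch being added. Apply the Proposition for $U_v$, and lift by
Proposition~\ref{decomposition}(1) and Lemma~\ref{lifts}. We find that $E_U[\Gamma]$ is
spanned by the elements from Lemma~\ref{lifts}, by $[H_Q',E_U[\Gamma]]$, and by the
kernel of $r_\Gamma$ on $E_U[\Gamma]$. This kernel is
$\sum_{\Delta\subsetneq\Gamma}E_U[\Delta]$, and $N_\Gamma\subset N_\Delta$, so $(*)$
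follows.

\smallskip
{\em Case 1: $t\notin R$ and $|R_v|\ge2$.} After transposing we have $s\notin\{b,b'\}$.
Apply $(*)$ with $R'=R$. Then $e\otimes q\in D_R$.

\smallskip
{\em Case 2: $R=\{u,t\}$, and $\Gamma$ is the star or has an end containing $s$ but
not~$u$.} We may assume that $b'=s$ and $b\ne u$. For a chain this is clear. For the star
it follows from $\omega(b'b)=\omega(sb)-\omega(sb')$ and the relation
$$
\omega(su)\,\omega(aa')=\omega(sa)\,\omega(ua')-\omega(sa')\,\omega(ua)
$$
in $\Sym^2W_U$. Now $b$ is a leg at $v$, so $(*)$ applies with $R'=\{u,b\}$. The first
tensor factor of $e\otimes q\in V_S\otimes V_S$ is then a multiple of
$\omega_s(ub)\omega_t(sb)=\omega_t(ub)\omega_s(ut)$. Hence $e\otimes q\in D_R$.

\smallskip
{\em Case 3: all other situations.} Here $\Gamma$ is a chain and $|Q_v|=1$. Name the ends
$J\ni a,a'$ and $J'\ni b,b'$ so that $s\notin J$. If $s\in J'$ we may take $b'=s$. The
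labels $a,b$ are in different branches at $v$, so by $(*)$ we may assume that
$$
e=c\otimes\omega_s(ab)\otimes\omega_s(dd')
$$
as in Lemma~\ref{lifts}. If $v$ is trivalent we choose $d,d'$ as follows. Let $d$ be a leg,
different from $a$ and $a'$, at the vertex of the branch $A$ adjacent to $v$. Such a leg
exists unless $A=\{a,a'\}$, and in that event we put $d=a'$. If $s\notin J'$ we choose
$d'\in A'$ in the same way, with $b,b'$ in place of $a,a'$. If $s\in J'$, then $A'=\{b\}$
and $d'=b$.

Put $b''=a$ if $s\in J'$, and $b''=b'$ otherwise. Define
$$
x:=c\cdot\bigl(\omega_t(b''b)\,\omega_s(at)\otimes\omega_t(aa')\,\omega_s(dd')\bigr)\in E_S
$$
and
\begin{align*}
e_1&:=c\otimes\omega_s(b'b)\otimes\omega_s(dd'),&q_1&:=\omega_t(sb')\otimes\omega_t(aa'),\\
e_2&:=c\otimes\omega_s(dd')\otimes\omega_s(aa'),&q_2&:=\omega_t(b''b)\otimes\omega_t(sa').
\end{align*}
Here and below, everything with subscript $1$ is to be omitted if $s\in J'$. When
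$s\notin J'$, two applications of \eqref{arnold} give
\begin{align*}
\omega_t(b'b)\,\omega_s(at)&=\omega_s(ab)\,\omega_t(sb)-\omega_s(ab')\,\omega_t(sb')\\
&=\omega_s(ab)\,\omega_t(b'b)+\omega_s(b'b)\,\omega_t(sb').
\end{align*}
The involution $\sigma_s$ exchanges $\omega_s(at)$ and $\omega_s(dd')$ in $x$. So, using
\eqref{arnold} again, we have in both cases
\begin{equation}\label{transfer}
x=e\otimes q+e_1\otimes q_1,\qquad\sigma_sx=e_2\otimes q_2.
\end{equation}

Let $\Gamma_1$ consist of the edges of $\Gamma$ between $v$ and $J$, and $\Gamma_2$ of
those between $v$ and $J'$. If $d=a'$, add the edge $\delta_{sa'}$ to $\Gamma_2$. If
$d'=b'$, add $\delta_{sb'}$ to $\Gamma_1$. Every edge of $\Gamma_i$ separates the two
pairs of indices in $q_i$, so $q_i\in N_{\Gamma_i}$.

We claim that $e_i\in E_U[\Gamma_i]$. The two cases are symmetric, so take $i=2$. Suppose
$\delta_{Bs}$ is in the support of $e_2$. By \eqref{test}, $r_Bc\ne0$ and $B$ meets both
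$\{a,a'\}$ and $\{d,d'\}$.

Suppose $v$ is not trivalent. Since $a,a'$ are in the same branch, $B$ is not contained in
one branch, and it is not a union of branches separating $\{a,b\}$ from $\{d,d'\}$. So $B$
is that side of an edge of $\Gamma'$ in which $v$ lies. As $B$ meets $J$, this edge is
between $v$ and $J'$.

Suppose $v$ is trivalent. Then $B$ is a clade of $\Gamma'$, and it is not contained in
$A'$. It does not contain $A'$ either, since its complement would then be a clade in $A$
with at least two elements, and so would contain $J$. If $B\supset A$, then $\delta_{Bs}$
is an edge between $v$ and $J'$. If $B\subsetneq A$, then $d\in B$ forces $B=\{d\}$, so
$d=a'$ and $\delta_{Bs}$ is the added edge. This proves the claim.

Thus all terms in \eqref{transfer} are interior, and $x-\sigma_sx\in X$. It remains to see
that each $\Gamma_i$ precedes $\Gamma$ in our induction. If no edge was added, $\Gamma_i$
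has fewer edges than $\Gamma$. If an edge was added, $\Gamma_i$ is a chain with no more
edges than $\Gamma$ and with $s$ in an end. This suffices when $s\notin J'$. When $s\in J'$,
an edge is added only if $U=\{a,a',b,s\}$ and $\Gamma=\{\delta_{sb}\}$. Since we are in
Case 3, $R$ is then $\{a,a'\}$ or $\{b,t\}$, and $\Gamma_2=\{\delta_{sa'}\}$ falls under
Case 1 or Case 2 respectively.
\end{proof}

\section{Delaying a point}\label{delaying}

\begin{Proposition}\label{delay}
Let $s\in S$ and fix an ordering of $S$. Let $\phi$ be a linear functional on $E_S^\circ$
that is invariant under $\tau_{S\setminus\{s\}}$ and under $\tau_F$ for all initial
segments~$F$. Then $\phi$ is also invariant under $\tau_{F\setminus\{s\}}$ for all initial
segments~$F$.
\end{Proposition}

We first prove three lemmas of linear algebra. In them $|Q|\ge3$, and $P\subset Q$ has at
least two elements.

\begin{Lemma}\label{grading}
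Let $\Gamma$ be a tree on $Q$. There is a grading $\wedge^2W_P=\bigoplus_vY_v$ by the
vertices of $\Gamma$ such that, for every clade $B$, the kernel of $\rho_B^{\otimes2}$ on
$\wedge^2W_P$ is graded and contains $Y_v$ whenever $v$ does not lie in $B$.
\end{Lemma}

\begin{proof}
Fix $o\in P$. Give the basis vector $\omega(ao)\wedge\omega(bo)$ degree $v$, where $v$ is
the vertex at which $o,a,b$ are in three different branches. If $o\notin B$, the kernel is
spanned by the basis vectors with $\{a,b\}\not\subset B$, and these are the ones whose
degree does not lie in $B$. If $o\in B$, the kernel is spanned by the vectors
$\omega(aa')\wedge\omega(bo)$ with $a,a'\in P\setminus B$. Those with $b\in B$ are
homogeneous. Those with $b\notin B$ have the same span as the basis vectors with
$a,b\notin B$, and these are the ones whose degree does not lie in $B$.
\end{proof}

Let $s,t\notin Q$. Adding first $s$ and then $t$, we have
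$E_{Qst}=E_Q\otimes W_Q^{\otimes2}\otimes W_{Qs}^{\otimes2}$. For $B\subset Q$ write
$\hat r_B:=r_B\otimes\rho_B^{\otimes3}$, a map defined on $E_Q\otimes W_Q^{\otimes3}$.

\begin{Lemma}\label{lambda}
There is a linear map $\lambda:E_Q\otimes\wedge^2W_P\otimes W_Q\to E_{Qst}$ of the form
$$
\lambda(f)=\sum_{u\in Q}f_u\otimes\omega_t(su),\qquad
f_u\in E_Q\otimes\wedge^2W_P\otimes W_Q,\quad\sum_uf_u=f,
$$
such that
\begin{enumerate}
\item $r_{Bs}\lambda=0$ for $\emptyset\ne B\subsetneq Q$;
\item for every $B\subset Q$, $\hat r_Bf=0$ implies $r_{Bst}\lambda(f)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Condition (2) is automatic for $B=Q$, and also for $B=\emptyset$ because
$\rho_{\{s\}}W_Q=0$. For the other $B$, formula \eqref{rBs} gives
$$
r_{Bs}=r_B\otimes\rho_B^{\otimes2}\otimes\rho_{Q\setminus B}^{\otimes2},\qquad
r_{Bst}=r_B\otimes\rho_B^{\otimes2}\otimes\rho_{Bs}^{\otimes2}.
$$
By Proposition~\ref{decomposition}(2), $\Ker r_B$ is the sum of the $C_\Gamma\subset E_Q$
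for which $B$ is not a clade of $\Gamma$. So we may define $\lambda$ on each
$C_\Gamma\otimes\wedge^2W_P\otimes W_Q$ separately, as the identity on the first factor, and
consider only clades $B$ of $\Gamma$.

Let $v$ be a vertex with branches $B_1,\dots,B_m$, and choose $b_i\in B_i$. Then
$$
W_Q=\bigoplus_iW_{B_i}\oplus\bigoplus_{i>1}k\,\omega(b_1b_i).
$$
Each summand $Z$ involves the labels of at most two branches. Choose a label $u$ in a branch
not involved, and let $\lambda$ act on $C_\Gamma\otimes Y_v\otimes Z$ by tensoring with
$\omega_t(su)$.

If $v$ does not lie in $B$, then $\rho_B^{\otimes2}$ kills $Y_v$. If $v$ lies in $B$, then
$Q\setminus B$ is contained in some $B_i$, so $\rho_{Q\setminus B}$ kills $Z$ or
$\omega(su)$. This proves (1). In the second case we also have
$\Ker\rho_B\subset W_{B_i}$. Together with Lemma~\ref{grading}, this shows that the projection
of $\wedge^2W_P\otimes W_Q$ onto each $Y_v\otimes Z$ maps $\Ker\rho_B^{\otimes3}$ into itself,
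which proves (2).
\end{proof}

Let $\Alt$ denote the projection of $W_Q^{\otimes3}$ onto $\wedge^3W_Q$.

\begin{Lemma}\label{eta}
Let $Q=Pp$. There is a linear map
$\eta:E_Q\otimes\wedge^3W_Q\to E_Q\otimes\wedge^2W_P\otimes W_Q$ with $\Alt\circ\,\eta=1$
such that, for every $B\subset Q$, $\hat r_Bf=0$ implies $\hat r_B\eta(f)=0$.
\end{Lemma}

\begin{proof}
As before we fix a tree $\Gamma$, drop the factor $C_\Gamma$, and consider only clades~$B$.
Let $w$ be the vertex carrying $p$. For each vertex $v$ choose $a_v\in P$, outside the branch
at $w$ in which $v$ lies if $v\ne w$. For $f\in\wedge^3W_Q$ let $g$ be three times the $p$-th
coordinate of $f$ in the last factor. Then $g\in\wedge^2W_P$. Write $g=\sum g_v$ with
$g_v\in Y_v$, and put
$$
f_1:=\sum_vg_v\otimes\omega(pa_v),\qquad\eta(f):=f_1+(f-\Alt f_1).
$$
The $p$-th coordinate of $f-\Alt f_1$ vanishes, so this tensor lies in $\wedge^3W_P$. Thus
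$\eta(f)\in\wedge^2W_P\otimes W_Q$, and clearly $\Alt\eta(f)=f$.

Suppose $\rho_B^{\otimes3}f=0$. It is enough to show that $\rho_B^{\otimes3}f_1=0$. If
$p\in B$, then $\rho_B^{\otimes2}$ kills $g$, and hence each $g_v$. If $B=P$, then $f=0$.
Otherwise $B$ is contained in a branch at $w$ other than $\{p\}$. Then either $v$ does not
lie in $B$ and $\rho_B^{\otimes2}g_v=0$, or $a_v\notin B$ and $\rho_B\omega(pa_v)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{delay}]
Give $T=S\setminus\{s\}$ the induced ordering. For an initial segment $Q$ of $T$ put
$\nu_Q:=\phi\circ(1-\tau_Q)$. We must show that $\nu_Q=0$. This is clear if $Q=T$, if
$|Q|\le3$, or if all of $Q$ precedes $s$, so we consider only the other $Q$. Write $Q=Pp$,
where $p$ is the last element. Then $Ps$, and $Gs$ for every initial segment $G\supset Q$ of
$T$, are initial segments of $S$. In particular $\nu_Q$ is invariant under $\tau_{Qs}$,
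$\tau_T$ and $\tau_S$, and it changes sign under $\tau_Q$.

It is enough to prove, for all these $Q$, that
\begin{equation}\label{vanishing}
\nu_Q(D_Q)=0.
\end{equation}
Indeed, by descending induction we may assume that $\nu_G=0$ for $G\supsetneq Q$. Then $\phi$
is invariant under $H_Q$, and so is $\nu_Q$, because $\tau_Q$ commutes with $H_Q$. Now
Proposition~\ref{divide} and \eqref{vanishing} give $\nu_Q=0$.

We prove \eqref{vanishing} by ascending induction on $|Q|$. So we may assume that
$\nu_P(D_P)=0$.

\smallskip
{\em Step 1: reduction to alternating tensors.} The space
$$
E_T\otimes W_Q\otimes W_T=E_{Qs}\otimes L^T_Q\otimes L^S_{Qs}
$$
and its subspace $E_T\otimes W_Q\otimes W_Q$ are stable under $\tau_Q$, $\tau_{Qs}$ and
$\tau_T$. On the subspace $\tau_Q\tau_{Qs}=\tau_T\tau_S$, so $\nu_Q$ vanishes on its interior
elements. For $x$ in the larger space and $t\in T\setminus Q$, let
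$$
x_t\in E_T\otimes W_Q=E_Q\otimes W_Q^{\otimes3}\otimes(L^T_{Qt})^{\otimes2}
$$
be the $t$-th coordinate of $x$ in the factor $W_T$. For $x\in D_Q$, the number $\nu_Q(x)$
therefore depends only on the $x_t$.

Modulo the subspace, the larger space is spanned by the elements
$$
x=g\,\alpha_s\,\beta_t\,l\otimes g'\,\gamma_s\,\omega_t(su)\,l',
$$
where $t\in T\setminus Q$, $u\in Q$, $g,g'\in V_Q$, $\alpha,\beta,\gamma\in W_Q$ and
$l,l'\in L^T_{Qt}$. Indeed, by \eqref{arnold} such an $x$ has $x_{t'}=0$ for $t'\ne t$, and
\begin{equation}\label{coordinate}
x_t=-(g\otimes g')\otimes(\alpha\otimes\gamma\otimes\beta)\otimes(l\otimes l').
\end{equation}
(This formula fixes the order in which we list the three factors $W_Q$.) Thus
$\tau_Q\tau_{Qs}$ acts on each $x_t$ by exchanging $\alpha$ with $\gamma$, while
$\tau_Q\tau_T$ exchanges $\beta$ with $\gamma$ and $l$ with $l'$. The conjugate of the first
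operator by the second exchanges $\alpha$ with $\beta$. Both transpositions change the sign of
$\nu_Q$. Averaging over the symmetric group on three letters, we conclude that $\nu_Q(x)$
depends only on the tensors $\Alt x_t$, and that it is enough to prove $\nu_Q(x)=0$ for those
$x\in D_Q$ whose $x_t$ are all alternating.

For such an $x$ define
$$
x':=-\sum_{t\in T\setminus Q}\zeta(x_t),\qquad
\zeta(x_t):=(\lambda\eta\otimes1)x_t\in E_{Qst}\otimes(L^T_{Qt})^{\otimes2}\subset E_S.
$$
We use the same maps $\lambda$ and $\eta$ for every $t$. By \eqref{coordinate} we have
$x'_t=(\eta\otimes1)x_t$, so $\Alt x'_t=x_t$.

\smallskip
{\em Step 2: $x'$ is interior.} Let $\delta_A$ be a boundary divisor with $A=A's$, and put
$B=A\cap Q$. If $B=\emptyset$, then $\rho_{A'}W_Q=0$, and $r_Ax'=0$ by \eqref{rBs}. Assume
$B\ne\emptyset$. By Lemma~\ref{restriction}(2),
$$
r_A\zeta(x_t)=(r_{A\cap Qst}\,\lambda\eta\otimes\res_A^{\otimes2})\,x_t.
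$$

Let $t\in A$. From $r_Ax=0$ and \eqref{rBs} we get $(r_{A'}\otimes\rho_B)x_t=0$. In other
words $(\hat r_B\otimes\res_{A'}^{\otimes2})x_t=0$. The map $r_{Bst}\lambda\eta$ factors
through $\hat r_B$, by Lemmas~\ref{lambda} and~\ref{eta}. On $L^T_{Qt}$ the map $\res_A$
factors through $\res_{A'}$, because forgetting $s$ sends $\delta_A$ to $\delta_{A'}$. Hence
$r_A\zeta(x_t)=0$.

If $t\notin A$ and $B\ne Q$, then $r_A\zeta(x_t)=0$ by Lemma~\ref{lambda}(1).

It remains to treat the terms with $t\notin A$ when $B=Q$. On $W_T$ the sum of the coordinates
outside $A'$ factors through $\rho_{A'}$. So $r_Ax=0$ gives
\begin{equation}\label{sumzero}
\sum_{t\notin A}(r_{A'}\otimes1)x_t=0.
\end{equation}
Restriction to $\delta_A$ and restriction to $\delta_{A'}$ are computed by the same
substitution $z_i\mapsto z_*+\epsilon z_i$, $i\notin A$. Apply it to a product $gl$, with $g$
in $V_{Qst}$ or $V_{Qt}$ and $l\in L^T_{Qt}$. The effect is to replace $z_t$ by $z_*$ in $g$,
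and to replace $l$ by its coefficient of $\epsilon^{1-|S\setminus A|}$. So $r_A\zeta(x_t)$ is
obtained from $(r_{A'}\otimes1)x_t$ by applying $\lambda\eta\otimes1$ with the node $*$ in the
role of $t$. This map does not depend on $t$. By \eqref{sumzero} these terms add up to zero.

\smallskip
{\em Step 3: conclusion.} By Steps 1 and 2, $x'\in D_Q$ and $\nu_Q(x)=\nu_Q(x')$. By
construction $x'$ is a sum of tensors $g\,\alpha_s\,l\otimes g'\,\gamma_s\,l'$ with
$g,g'\in V_Q$, $l\in L^T_Q$, $l'\in L^S_{Qs}$ and $\alpha,\gamma\in W_P$. Hence $x'\in D_P$.
Also $\tau_{Qs}\tau_Qx'=\tau_{Ps}\tau_Px'$, as both operators exchange $\alpha$ with $\gamma$.
Since $\phi$ is invariant under $\tau_{Qs}$ and $\tau_{Ps}$, we get
$\nu_Q(x')=\nu_P(x')=0$.
\end{proof}

\section{Quadrics}\label{quadrics}

The statement that passes through the induction concerns interior elements.

\begin{Theorem}\label{strong}
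If $\Omega$ is admissible, then $I_S\cap E_S^\circ=[H_\Omega,E_S^\circ]$.
\end{Theorem}

\begin{Lemma}\label{strata}
Assume Theorem~\ref{strong} for all sets of size at most $|S|$, and let $\Omega$ be an
admissible set of orderings of $S$.
\begin{enumerate}
\item One can choose $C_\Gamma=C_\Gamma'\oplus C_\Gamma''$ in
Proposition~\ref{decomposition} so that $C_\Gamma'\subset[H_\Omega,E_S[\Gamma]]$ and
$I_S=\bigoplus_\Gamma C_\Gamma'$.
\item $\mu$ has a linear section $\iota:\cR_S\to E_S$ such that $r_A\iota(f)=0$ whenever $f$
vanishes on $\delta_A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $I_\Gamma^\circ$ be the kernel of $E_\Gamma^\circ\to\bigotimes_v\cR_{S_v}$. It is the sum
over $v$ of the spaces $(I_{S_v}\cap E_{S_v}^\circ)\otimes\bigotimes_{w\ne v}E_{S_w}^\circ$.
By Lemma~\ref{inherit} the set $\Omega_v$ of orderings induced on $S_v$ is admissible. The
group $H_{\Omega_v}$ is generated by products of the involutions of two consecutive initial
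segments. By Lemma~\ref{restriction}(1) each such product, acting on the factor $v$ alone, is
induced by an element of $H_\Omega$. So Theorem~\ref{strong} gives
$I_\Gamma^\circ=[H_\Omega,E_\Gamma^\circ]$. By Proposition~\ref{decomposition}(1) we can lift
this space isomorphically to some $C_\Gamma'\subset[H_\Omega,E_S[\Gamma]]\subset I_S$, and
complete it to $C_\Gamma=C_\Gamma'\oplus C_\Gamma''$.

Let $e=\sum e_\Gamma$ with $e_\Gamma\in C_\Gamma''$. If $\Gamma$ is maximal with
$e_\Gamma\ne0$, then $r_\Gamma e=r_\Gamma e_\Gamma$ is not in $I_\Gamma^\circ$, so $\mu(e)$
does not vanish on $\delta_\Gamma$. Hence $\mu$ is injective on $\bigoplus C_\Gamma''$, which
proves (1). Let $\iota$ be the inverse of the isomorphism $\bigoplus C_\Gamma''\to\cR_S$. If
$\mu(e)$ vanishes on $\delta_A$, the same observation shows that no $\Gamma$ with
$e_\Gamma\ne0$ has $\delta_A$ as an edge. So $r_Ae=0$.
\end{proof}

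\begin{Lemma}\label{cubics}
Let $S=Ts$ and $T=Qt$, with $|Q|\ge3$. Suppose that $E_Q\to\cR_Q$ has a section $\iota$ as in
Lemma~\ref{strata}(2). Then
$$
I_S\cap E_S^\circ\subset(1-\sigma_s)E_S^\circ+(1-\sigma_t)E_S^\circ
+E_S^\circ\cap(I_T\otimes W_T^{\otimes2}).
$$
\end{Lemma}

\begin{proof}
Let $\mu':E_S=E_T\otimes W_T^{\otimes2}\to\cR_T\otimes\Sym^2W_T$ be the natural map. For
$c\in E_Q$, $\alpha,\beta,\gamma\in W_Q$ and $u\in Q$ consider the element
\begin{equation}\label{witness}
c\cdot\bigl(\alpha_s\beta_t\otimes\gamma_s\omega_t(su)
-\gamma_s\beta_t\otimes\alpha_s\omega_t(su)\bigr)\in E_S.
\end{equation}
Its image under $\mu'$ does not depend on $u$, and changes sign if we first apply $\sigma_t$.
Sending $\mu(c)\otimes(\alpha\wedge\gamma)\otimes\beta$ to this image defines a linear map
$$
\Theta:\cR_Q\otimes\wedge^2W_Q\otimes W_Q\to\cR_T\otimes\Sym^2W_T.
$$

We write $\Theta$ in coordinates. Choose $o\in Q$ and order the other labels in any way. Put
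$w_a=\omega_s(ao)$ for $a\in T\setminus\{o\}$, and $y_a=\omega_t(ao)$ for
$a\in Q\setminus\{o\}$. An element $f$ of the source has coefficients
$$
f_{ab}\in\cR_Q\otimes W_Q=H^0(\oM_T,\kappa_Q^{\otimes2}\otimes\psi_t)
$$
with respect to the basis $\omega(ao)\wedge\omega(bo)$, $a<b$, of $\wedge^2W_Q$. Taking $u=o$
and using \eqref{arnold}, we find
\begin{equation}\label{theta}
\Theta(f)=\sum_{a<b}f_{ab}\bigl(w_a\,y_b(w_b-w_t)-w_b\,y_a(w_a-w_t)\bigr).
\end{equation}
The expressions in parentheses are cubics of Monin and Rana \cite{MR}.

Now let $x\in I_S\cap E_S^\circ$ and $q=\mu'(x)$. Since $x$ is interior, \eqref{rBs} shows that
$q=\sum_{a<b}q_{ab}w_aw_b$ has no square terms, and that $q_{ab}\in\cR_T$ vanishes on every
boundary divisor $\delta_B\subset\oM_T$ with $a,b\in B$. So for $a,b\in Q\setminus\{o\}$ the
section $q_{ab}$ is divisible by $y_b-y_a=\omega_t(ba)$. Let $f$ have the quotients as its
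coefficients. By \eqref{theta}, $q-\Theta(f)=w_t\,\ell$ for some $\ell\in\cR_T\otimes W_T$.
Both $q$ and $\Theta(f)$ vanish on $\oM_S$, so $\ell=0$ by \eqref{residues}. Thus
$q=\Theta(f)$.

We claim that $\hat r_B\iota(f)=0$ for all $B\subset Q$ with $|B|\le|Q|-2$. If $|B|\le1$, then
$\rho_B^{\otimes2}$ kills $\wedge^2W_Q$. Otherwise expand the equation $q=\Theta(f)$ using some
$o\notin B$. The map $\rho_B^{\otimes2}$ kills $\omega(ao)\wedge\omega(bo)$ unless $a,b\in B$.
For such $a,b$ the section $q_{ab}=(y_b-y_a)f_{ab}$ vanishes on $\delta_{Bt}$, while $y_b-y_a$
does not vanish identically there. So $f_{ab}$ vanishes on $\delta_{Bt}$, which means that
$(1\otimes\rho_B)f_{ab}$ vanishes on $\delta_B\subset\oM_Q$. The claim now follows from the
property of $\iota$.

Take $\lambda$ from Lemma~\ref{lambda} with $P=Q$. By that lemma and the claim,
$x':=\lambda\iota(f)$ is interior. It is a sum of elements \eqref{witness}, so
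$\mu'(x')=q=-\mu'(\sigma_tx')$. Hence $x'':=x-\frac12(1-\sigma_t)x'$ is interior and is killed
by $\mu'$. Finally $x''=\frac12(1-\sigma_s)x''+\frac12(1+\sigma_s)x''$, and the last term lies
in $I_T\otimes W_T^{\otimes2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
The inclusion $\supset$ holds because $\mu\tau_F=\mu$. For the converse we use induction on
$|S|$. If $|S|\le4$, then $I_S=\wedge^2V_S$, and $\tau_S\in H_\Omega$ acts on it by $-1$.

Let $|S|\ge5$, and let $\phi$ be an $H_\Omega$-invariant functional on $E_S^\circ$. We must show
that $\phi$ kills $I_S\cap E_S^\circ$. The members of $\Omega$ do not all have the same last
label, for that label, taken as a block, would be last in any partition. So there are distinct
labels $s,t$ with $\sigma_s,\sigma_t\in H_\Omega$. Put $T=S\setminus\{s\}$ and
$Q=T\setminus\{t\}$. By Lemma~\ref{inherit} and induction, Lemma~\ref{strata} applies to $T$
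and to $Q$ with the induced orderings. By Lemma~\ref{cubics} it remains to show that $\phi$
vanishes on
$$
E_S^\circ\cap(I_T\otimes W_T^{\otimes2})=\bigoplus_\Gamma C_\Gamma'\otimes N_\Gamma,
$$
where $\Gamma$ runs over the trees on $T$, and the equality comes from Lemmas~\ref{interior}
and~\ref{strata}(1). Let $\Omega'$ be the set of orderings induced on $T$. Then
$$
C_\Gamma'\otimes N_\Gamma\subset[H_{\Omega'},E_T[\Gamma]]\otimes N_\Gamma
\subset[H_{\Omega'},E_S^\circ].
$$
Since $\tau_T\in H_\Omega$, Proposition~\ref{delay} applies to every member of $\Omega$. It
shows that $\phi$ is invariant under $H_{\Omega'}$, and so $\phi$ vanishes on these spaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (1) implies (2). Proposition~\ref{necessary} shows that (2) implies (3), and gives the
last assertion. Assume (3). By Theorem~\ref{strong} and Lemma~\ref{strata}(1) we have
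$I_S=[H_\Omega,E_S]$. By Lemma~\ref{segre}, every quadric containing $\oM_S$ therefore lies in
the sum of the ideals of the $\Sigma_<$ with $<$ in $\Omega$. Quadrics generate the ideal of
$\oM_S$ by \cite[1.2]{KT}, so (1) holds.
\end{proof}

\end{document}
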